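\documentclass{article}
\usepackage[hscale=.7, vscale=.8]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hist}{\operatorname{hist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Maximal Operator Growth in Non-integrable Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local observable of a quantum spin chain spreads under repeated commutation with the Hamiltonian. Locality limits the norm of the $n$th commutator to $(Cn/\log n)^n$, and the universal operator growth hypothesis predicts that non-integrable chains attain this rate. We prove the hypothesis, in its moment and spectral form at infinite temperature, for every translation-invariant nearest-neighbour chain that fails the three-site test of integrability and whose coupling satisfies two finite-dimensional nondegeneracy conditions. For spin $1/2$ with symmetric exchange we remove these conditions: every local observable grows at the maximal rate unless the chain is one of the known solvable models. We also treat all XY, XYZ and Heisenberg chains of spin $S\ge1$, with arbitrary on-site terms. Our approach is to identify the terms of a nested commutator with the histories of a growing tree and to average over a uniformly random history. This evaluates part of the commutator exactly, with all cancellations included.
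\end{abstract}

\section{Introduction}

The absorption of energy from a fast periodic drive, the high-frequency tail of a correlation function and the evolution of an observable in imaginary time are all governed by the nested commutators
\[
O,\quad [H,O],\quad [H,[H,O]],\quad\ldots
\]
of a local observable $O$ with a Hamiltonian $H$. Each commutator can enlarge the support of $O$ by one site or rearrange the operator inside its support. The $n$th commutator is therefore a sum over all the ways in which $O$ could have grown in $n$ steps.

Counting these ways gives an upper bound on its norm. A lower bound is harder because the terms cancel, and the cancellation can be almost complete. In a chain of free fermions, for instance, the commutators of a fermion bilinear grow only exponentially. Parker, Cao, Avdoshkin, Scaffidi and Altman \cite{parker} conjectured that such cancellation requires integrability, so that in a non-integrable system operators grow as fast as locality allows. This is the \emph{universal operator growth hypothesis}.

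Here we derive maximal growth in a spin chain from an algebraic criterion of non-integrability. The criterion involves three sites and can be checked for a given Hamiltonian.

\subsection{Literature review}

Upper bounds on nested commutators in one dimension go back to Araki \cite{araki}; see also \cite{bouch,parker}, and \cite{abanin} for the application to heating. Bouch \cite{bouch} obtained a factorial lower bound for a special two-dimensional model by counting the ways to grow a lattice tree, and Tasaki \cite{tasaki} reviews his construction. The link between commutators and tree growth is due to Bouch. Cao \cite{cao} proved the moment form of the hypothesis for quantum Ising models, and Shiraishi and Tasaki \cite{st} bounded operator growth from below in spin-$1/2$ XY and XYZ models. We compare these results with ours in Section~\ref{sec:previous}.

A second line of work concerns integrability itself. Grabowski and Mathieu \cite{gm} proposed testing a chain by searching for a conserved quantity with three-site density. Shiraishi \cite{shiraishi} proved that the XYZ chain in a field has no nontrivial local conserved quantity, and Yamaguchi, Chiba and Shiraishi \cite{ycs} classified all spin-$1/2$ chains with symmetric exchange in this sense. Hokkyo \cite{hokkyo} made a version of the three-site test into a rigorous criterion for the absence of local conserved quantities.

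Our combinatorial tool comes from statistics. Crane and Xu \cite{cx} infer the history of a random tree from its final shape. They observe that when all histories of a shape have the same weight, the hidden history is uniformly distributed. The histories are then counted by the hook length formula \cite{knuth}, and a uniform history is generated by choosing branches in proportion to their sizes.

\subsection{Summary of Approach}

We carry the idea of \cite{cx} from probabilities to operators. We isolate a family of terms of the nested commutator that are indexed by the histories of a tree. The weight of a history is now a product of non-commuting maps, and it is not a function of the shape alone. However, it depends on the history only through the order in which siblings arrive. In a uniform history these orders are independent and size-biased, so the whole sum factorizes along the tree.

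Theorem~\ref{thm:main} is the resulting general statement, and Theorem~\ref{thm:spin} covers the standard spin chains. Both concern the moments and the spectral tail. The original hypothesis also predicts pointwise asymptotics for the Lanczos coefficients, which we do not prove; see Remark~\ref{rem:lanczos}.

\subsection{Summary of Methodology}

The fastest way for an operator to reach site $\ell$ is to use the bonds $1,2,\ldots,\ell$ once each. This produces a string of matrix product form. We allow $k$ extra commutators, with $k$ proportional to $\ell$, and place along the chain $k$ \emph{detectors}, which are local functionals that vanish on the undisturbed string. A term survives only if each detector is hit by exactly one extra commutator. The surviving terms are the histories of a path with $k$ leaves attached. Their sum has norm at least $c^kk!$, provided that the Hamiltonian does disturb the string (Proposition~\ref{prop:count}).

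By itself this gives only a small power of $n$ as the growth rate. We then use the light cone of the real-time dynamics to show that so large a coefficient requires spectral weight at frequencies of order $\ell$. This yields the rate $n/\log n$ (Proposition~\ref{prop:amplify}). Finally, if no detector responds, then the string satisfies a local telescoping identity, from which we construct a solution of the three-site test (Proposition~\ref{prop:detector}).

Section~\ref{sec:model} defines the model and the problem. Section~\ref{sec:approach} develops the general theorem, and Section~\ref{sec:spin} applies it to spin-$S$ chains. The algebraic proof of Proposition~\ref{prop:detector} is in the supplement.

\subsection{Notation}

Fix $q\ge2$. Let $M$ be the algebra of complex $q\times q$ matrices, $\g$ its traceless subspace and $M^*$ its dual. Each site of $\mathbb{Z}$ carries a copy of $M$. We write $\tau$ for the normalized trace and give local operators the inner product $\tau(X^\dagger Y)$, with norm $\|\cdot\|$.

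For $X\in M$, $X_j$ is its copy on site $j$. For $Y\in M\otimes M$, $Y_j$ is its copy on sites $j-1,j$. If $F$ maps a subspace of $M$ into $M\otimes M$, then $F_j$ reads site $j-1$ and writes sites $j-1,j$; we apply it only to operators that are trivial on site $j$. The positive constants $c,C$ may depend on $H$ and $O$ and may change from line to line.

\section{Model and Problem Definition}\label{sec:model}

\subsection{Nearest-neighbour chains}

Up to an additive constant, every translation-invariant nearest-neighbour Hamiltonian has the form
\[
H=\sum_{j\in\mathbb{Z}}h_j,\qquad h=\kappa+1\otimes f,
\]
with Hermitian $\kappa\in\g\otimes\g$ and $f\in\g$. Put $a_j=[h_j,\cdot\,]$ and $L=\sum_ja_j$. We refer to the index $j$ as a \emph{letter}. The maps $a_j$ are symmetric, and their norms are bounded by some $K\ge1$. Let $\HH_j$ be the closed span of the operators supported on sites $\le j$. Then
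\begin{equation}\label{eq:ladder}
a_i\HH_j\subset\HH_{\max(i,j)},\qquad a_i\HH_j=0\ \text{ if } i\ge j+2,\qquad a_ia_j=a_ja_i\ \text{ if }|i-j|\ge2.
\end{equation}
We write $\Pi_j$ for the orthogonal projection onto $\HH_{j-1}^\perp$.

Let $\V$ be the smallest subspace of $\g$ with $\kappa\in\g\otimes\V$, and define
\[
E:M\to\g\otimes\V,\qquad EX=[\kappa,X\otimes1].
\]
On $\HH_{j-1}$ the map $a_j$ coincides with $E_j$. The \emph{string} of length $m$ is the map $\Gamma_m=E_m\cdots E_1:\V\to M^{\otimes m}\otimes\V$, which reads site $0$ and writes sites $0,\ldots,m$. For a functional $w\in(M^*)^{\otimes m}$ we set
\[
A(w)=(w\otimes\id)\Gamma_m\in\End(\V).
\]

\begin{definition}
The coupling is \emph{injective} if no nonzero $X\in\g$ satisfies $[\kappa,X\otimes1]=0$ or $[\kappa,1\otimes X]=0$. It is \emph{primitive} if $A$ maps $(M^*)^{\otimes r}$ onto $\End(\V)$ for some $r\ge1$.
\end{definition}

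Injectivity is the condition of \cite{hokkyo}. It says that $E$ is injective on $\g$ and that only scalars commute with all of $\V$. Primitivity is the usual normality condition for a matrix product operator. Neither condition involves $f$.

On sites $0,1,2$, let $R=[h_1+h_2,[h_1,h_2]]$ and $\NN=M\otimes M\otimes1+1\otimes M\otimes M$.

\begin{definition}
The chain \emph{passes the three-site test} if there is $y\in M\otimes M$ such that
\begin{equation}\label{eq:test}
R-[h_1,y_2]-[h_2,y_1]\in\NN .
\end{equation}
\end{definition}

To interpret this, let $Q=\sum_j([h_j,h_{j+1}]-y_j)$. The four-site terms of $[H,Q]$ cancel by the Jacobi identity, and \eqref{eq:test} says that $[H,Q]$ is a sum of two-site terms. A chain with a conserved quantity of this form therefore passes, as do the chains solved by a regular Yang--Baxter $R$-matrix. A chain that satisfies the non-integrability criterion of \cite[Theorem~1]{hokkyo} fails.

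\begin{example}\label{ex:spin}
Let $S^x,S^y,S^z$ be the spin-$S$ matrices, so that $q=2S+1$, and let
\[
\kappa=J_xS^x\otimes S^x+J_yS^y\otimes S^y+J_zS^z\otimes S^z,
\]
with $f$ arbitrary. By Schur's lemma, the coupling is injective when at least two of $J_x,J_y,J_z$ are nonzero. For $S=1/2$, a global rotation brings every chain whose coupling is symmetric under exchange of the two sites into this form.
\end{example}

\subsection{Growth Problem}

By an \emph{observable} we mean a local Hermitian operator $O$ that is not a scalar, normalized so that $\|O\|=1$. Its moments are $\mu_{2n}=\|L^nO\|^2$. The following bound is known \cite{araki,bouch,parker}, and we include its short proof.

\begin{lemma}\label{lem:upper}
For every local operator $O$ and all $n\ge2$, $\|L^nO\|\le(Cn/\log n)^n$.
\end{lemma}

\begin{proof}
Suppose that $O$ is supported on an interval of $s$ sites. Each commutator either uses a bond inside the current interval or uses one of the two bonds that enlarge it. Classifying terms by the number $j$ of enlargements gives
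\[
\|L^nO\|\le K^n\|O\|\sum_{j=0}^n\binom nj2^j(s+j)^{n-j}\le(3K)^n\|O\|(n+s)^s\sup_{x>0}x^{n-x}.
\]
Use $x^n\le(n/et)^ne^{tx}$ with $t=\frac12\log n$, together with $(\sqrt n/x)^x\le e^{\sqrt n}$.
\end{proof}

Local operators are thus analytic vectors, so $L$ is essentially self-adjoint on them. Let $\nu$ be the spectral measure of $L$ in the vector $O$. It is the Fourier transform of the infinite-temperature autocorrelation function, and $\mu_{2n}=\int\omega^{2n}\,d\nu$.

\begin{definition}
An observable has \emph{maximal growth} if, for all $n\ge2$ and all large $x$,
\[
c\,\frac n{\log n}\le\mu_{2n}^{1/2n}\le C\,\frac n{\log n},\qquad
e^{-Cx\log x}\le\nu(|\omega|>x)\le e^{-cx\log x}.
\]
\end{definition}

The problem is to show that observables of non-integrable chains have maximal growth.

\begin{remark}\label{rem:lanczos}
The Lanczos coefficients $b_n$ are the off-diagonal entries of the Jacobi matrix of the symmetric measure $\nu$. The strongest form of the hypothesis asserts that $b_n$ is asymptotic to a positive multiple of $n/\log n$. Expanding $\mu_{2n}$ over Dyck paths gives
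\[
(b_1\cdots b_n)^{1/n}\le\mu_{2n}^{1/2n}\le2\max_{j\le n}b_j .
\]
Maximal growth therefore implies $\max_{j\le n}b_j\ge cn/\log n$. It also implies that if $b_n\log n/n$ has a limit in $[0,\infty]$, then the limit is positive and finite. We do not show that the limit exists.
\end{remark}

\subsection{Previous work on lower bounds}\label{sec:previous}

The closest result is that of Cao \cite{cao}, who proves $\mu_{2n}^{1/2n}\ge cn/\log n$ for a Pauli operator in the Ising chain with transverse and longitudinal fields. In that model all matrix elements of $L$ can be made nonnegative, so nothing cancels. He notes that this positivity is rare, that it fails for XXZ couplings, and that more general Hamiltonians remain to be treated.

Shiraishi and Tasaki \cite[Theorem~A.5]{st} consider spin-$1/2$ XY and XYZ chains in a field. By counting orderings of commutators, they obtain a lower bound that corresponds to $b_n$ of order $\sqrt n$. Their count is a forerunner of our Proposition~\ref{prop:count}.

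To our knowledge, the rate $n/\log n$ has not been derived from a criterion of non-integrability, and it has not been established for the XYZ chain in a field or for the spin-$1$ Heisenberg chain.

\section{Approach}\label{sec:approach}

\subsection{Averaging over histories}

Let $T$ be a rooted tree with $n$ non-root vertices, and let $n_v$ be the size of the subtree at $v$. A \emph{history} of $T$ is an ordering $v_1,\ldots,v_n$ of the non-root vertices in which every vertex comes after its non-root ancestors. By the hook length formula (\cite{knuth}, \cite[Proposition~5]{cx}), the number of histories is
\begin{equation}\label{eq:hook}
\#\hist(T)=n!\Big/\prod_{v\ne\text{root}}n_v .
\end{equation}
The next lemma is an operator version of \cite[Propositions~3 and~9]{cx}.

\begin{lemma}\label{lem:history}
Suppose that each vertex of $T$ has at most two children. Attach a linear map $\alpha_v$ to each non-root vertex, and assume that $\alpha_u$ and $\alpha_v$ commute unless $u,v$ are siblings or one is an ancestor of the other. Put $V_x=\alpha_u$ if $u$ is the only child of $x$, and
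\[
V_x=\frac{n_u\,\alpha_v\alpha_u+n_v\,\alpha_u\alpha_v}{n_u+n_v}
\]
if $x$ has children $u,v$. Then
\[
\sum_{\hist(T)}\alpha_{v_n}\cdots\alpha_{v_1}=\#\hist(T)\prod_xV_x,
\]
where the product is over the vertices that have children, and ancestors act first.
\end{lemma}

\begin{proof}
Fix an order of the vertices $x$ that puts ancestors first. Given a history, regroup its factors by parent, following this order and keeping each pair of siblings in its original order. No non-commuting pair changes order, so the product is unchanged. It therefore depends only on the sibling orders.

A history is specified bijectively by choosing, at each vertex with two children $u,v$, a shuffle of the $n_u$ vertices of one subtree with the $n_v$ vertices of the other. In a uniform history these shuffles are independent and uniform. Hence the sibling orders are independent, and $u$ precedes $v$ with probability $n_u/(n_u+n_v)$. Taking the expectation of the regrouped product gives the formula.
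\end{proof}

\subsection{Detectors}

\begin{definition}
A \emph{detector} consists of integers $r\ge0$, $m\ge1$ and a functional $w\in(M^*)^{\otimes m}$ of norm one with the following two properties. First, $A(w)=0$. Second, with $p=r+m+2$ and $w$ applied to sites $r+1,\ldots,r+m$, the map
\begin{equation}\label{eq:Lambda}
\Lambda=w\circ(a_{r+1}+\cdots+a_{r+m+1})\,\Gamma_p
\end{equation}
is injective on $\V$.
\end{definition}

The letters in \eqref{eq:Lambda} are exactly those that touch the sites read by $w$. Thus a detector vanishes on the string but not on its commutator with $H$. From now on we translate $O$ so that $O\in\HH_0\setminus\HH_{-1}$.

\begin{proposition}\label{prop:count}
Suppose that the coupling is injective and that a detector exists. For every observable $O$ there are $c>0$ and $\ell_1\ge1$ such that, for all $k\ge1$ and $\ell=pk+\ell_1$,
\begin{equation}\label{eq:count}
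\|\Pi_\ell L^{\ell+k}O\|\ge c^k\,k!.
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell=1+pk+\ell_0$, where the constant $\ell_0$ is chosen below. For $1\le i\le k$ put $s_i=1+(i-1)p$. The $i$th \emph{block} consists of the letters $s_i+1,\ldots,s_i+p$, and the $i$th \emph{window} consists of the letters $s_i+r+1,\ldots,s_i+r+m+1$. Letters in different windows differ by at least two. Let $w^{(i)}$ apply $w$ to sites $s_i+r+1,\ldots,s_i+r+m$. These maps are contractions, so it suffices to bound the norm of
\[
Z=w^{(1)}\cdots w^{(k)}\,\Pi_\ell L^{\ell+k}O.
\]
Injectivity gives our first fact.
\begin{itemize}
\item[(F1)] The letter before the first block sends $O$ to a nonzero element of $\HH_0\otimes\V$. The $\ell_0$ letters after the last block, applied once each in order, act injectively on $\V$.
\end{itemize}

\emph{Step 1: the words that contribute.} Expand $L^{\ell+k}$ as a sum over words in the letters. By \eqref{eq:ladder}, a word annihilates $O$ if one of its letters exceeds by two or more the maximum of $0$ and all earlier letters. If a word does not annihilate $O$ and omits $\ell$, then its result lies in $\HH_{\ell-1}$. So a contributing word contains $1,\ldots,\ell$, with first occurrences in increasing order. We call its other $k$ entries \emph{extra}.
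\begin{itemize}
\item[(F2)] If a word has no extra entry in the $i$th window, then $w^{(i)}$ annihilates its result.
\end{itemize}
To see this, write $s=s_i+r$. Each of the letters $s+1,\ldots,s+m+1$ occurs once, and every occurrence of $s+m+2$ comes after them. By commutativity we may apply all letters $\le s+1$ first, then $s+2,\ldots,s+m+1$, and then the rest. The first group produces an element of $\HH_s\otimes\V$, with $\V$ on site $s+1$. The second applies $\Gamma_m$ to that site. The third does not touch the sites read by $w^{(i)}$. Since $A(w)=0$, (F2) follows.

There are $k$ disjoint windows and $k$ extra entries. Hence a contributing word has exactly one extra letter $j_i$ in each window, and no others. On the result of such a word $\Pi_\ell$ acts as the identity.

\emph{Step 2: the sum over histories.} Fix $j_1,\ldots,j_k$. Let $T$ be the path $0,1,\ldots,\ell$, rooted at $0$, with a leaf attached to each $j_i$. The words with these extra letters are precisely the histories of $T$, where the path vertex $j$ carries $a_j$ and the leaf at $j_i$ carries $a_{j_i}$. The hypothesis of Lemma~\ref{lem:history} holds by \eqref{eq:ladder}.

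The subtree sizes $n_1>\cdots>n_\ell$ along the path take every value in $\{1,\ldots,\ell+k\}$ except the $k$ values $n_{j_i+1}+1$. So \eqref{eq:hook} gives
\[
\#\hist(T)=\prod_{i=1}^k(n_{j_i+1}+1),\qquad n_{j_i+1}=\ell-j_i+k-i .
\]
By Lemma~\ref{lem:history}, the sum of these words equals the product $a_\ell\cdots a_1$ with each factor $a_{j_i+1}$ replaced by
\begin{equation}\label{eq:factor}
n_{j_i+1}\,a_{j_i}a_{j_i+1}+a_{j_i+1}a_{j_i}.
\end{equation}

\emph{Step 3: the product over blocks.} The factor \eqref{eq:factor} belongs to the $i$th block and depends only on $i$ and $j_i$. The sum over $j_1,\ldots,j_k$ therefore factorizes into one map per block. Write $n_{j_i+1}=N_i-(j_i-s_i)$, where
\[
N_i=\ell-s_i+k-i\ge\ell_0+(k-i+1).
\]
In the first term of \eqref{eq:factor}, the map $a_{j_i}$ commutes past the remaining letters of the block. After we apply $w^{(i)}$, the map of the $i$th block is thus a translate of $N_i\Lambda+\Lambda'$. Here $\Lambda'$ does not depend on $i$, $k$ or $\ell_0$.
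\begin{itemize}
\item[(F3)] Both $\Lambda$ and $\Lambda'$ read an element of $\V$ on the first site of the block and leave an element of $\V$ on its last site. Moreover $\Lambda$ is injective.
\end{itemize}
The first assertion holds because the last letter of a block is used only once, and the second is part of the definition of a detector.

Let $\sigma>0$ be the least singular value of $\Lambda$, and choose $\ell_0\ge\max(1,\|\Lambda'\|/\sigma)$. The least singular value of $N_i\Lambda+\Lambda'$ is then at least $(k-i+1)\sigma$. This bound is unaffected by tensoring with the identity on earlier sites. Together with (F1), it gives $\|Z\|\ge c_0\sigma^kk!$ with $c_0>0$ independent of $k$.
\end{proof}

\subsection{From the count to the spectral tail}

\begin{proposition}\label{prop:amplify}
Suppose that $O\in\HH_0$ is an observable and that \eqref{eq:count} holds for all $k\ge1$ with $\ell=pk+\ell_1$. Then $O$ has maximal growth.
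\end{proposition}

\begin{proof}
We begin with a bound of Lieb--Robinson type \cite{lr}. By \eqref{eq:ladder} and the symmetry of the $a_i$, the projection $\Pi_j$ commutes with $a_i$ for $i\ne j$, and $a_j=a_j\Pi_{j-1}$. Also $\Pi_jO=0$ for $j\ge1$. Duhamel's formula for the bounded perturbation $a_j$ of $L-a_j$ gives, for $t\ge0$,
\[
\|\Pi_je^{itL}O\|\le K\int_0^t\|\Pi_{j-1}e^{isL}O\|\,ds .
\]
The same argument applies to negative times. By induction,
\begin{equation}\label{eq:cone}
\|\Pi_\ell e^{itL}O\|\le(K|t|)^\ell/\ell!\qquad(t\in\mathbb{R}).
\end{equation}

We claim that there is $\varepsilon\in(0,1]$ such that, for all large $k$,
\begin{equation}\label{eq:tail}
\nu(|\omega|>\varepsilon\ell)>\ell^{-10\ell}.
\end{equation}
Fix $\varepsilon$ and suppose that \eqref{eq:tail} fails for some large $k$. Put $n=\ell+k\le2\ell$. Split $O=O'+O''$, where $O'$ is the spectral projection of $O$ onto $[-\varepsilon\ell,\varepsilon\ell]$. Then $\|O''\|\le\ell^{-5\ell}\le1/\ell!$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:upper} give
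\[
\|L^nO''\|^2\le\mu_{4n}^{1/2}\,\ell^{-5\ell}\le(C\ell)^{4\ell}\ell^{-5\ell}\le1 .
\]

Let $\xi$ be the unit vector in the direction of $\Pi_\ell L^nO$, and set $F(t)=\langle\xi,e^{itL}O'\rangle$. This function is entire, with $|F(t)|\le e^{\varepsilon\ell|\operatorname{Im}t|}$. On the real line, \eqref{eq:cone} gives
\[
|F(t)|\le\frac{K^\ell(|t|^\ell+1)}{\ell!}\le\frac{2K^\ell\,|t\pm i/\varepsilon|^\ell}{\ell!}.
\]
The function $F(t)e^{i\varepsilon\ell t}(t+i/\varepsilon)^{-\ell}$ is analytic and bounded in the upper half-plane. By the Phragm\'en--Lindel\"of principle, its modulus there is at most $2K^\ell/\ell!$. The lower half-plane is treated in the same way. Hence $|F(t)|\le2(2eK/\varepsilon)^\ell/\ell!$ on the circle $|t|=1/\varepsilon$, and Cauchy's estimate gives
\[
|\langle\xi,L^nO'\rangle|=|F^{(n)}(0)|\le2\,\frac{n!}{\ell!}\,(2eK)^\ell\varepsilon^k\le(C_1\varepsilon)^k\,k!.
\]
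Here we used $n!/\ell!\le2^nk!$, and $C_1$ does not depend on $\varepsilon$ or $k$. Comparing with \eqref{eq:count}, we obtain $c^kk!\le1+(C_1\varepsilon)^kk!$. If $C_1\varepsilon\le c/2$, this is false for large $k$. This proves \eqref{eq:tail}.

The values of $\ell$ form an arithmetic progression, so \eqref{eq:tail} gives $\nu(|\omega|>x)\ge e^{-Cx\log x}$ for all large $x$. The lower bound on the moments follows from $\mu_{2n}\ge x^{2n}\nu(|\omega|>x)$ with $x=n/\log n$. The upper bound on the moments is Lemma~\ref{lem:upper}. The upper bound on the tail follows from it by Markov's inequality, with $n=\lfloor c'x\log x\rfloor$ and $c'$ small.
\end{proof}

\subsection{Non-integrability implies maximal growth}

\begin{proposition}\label{prop:detector}
Suppose that the coupling is injective and primitive. If the chain fails the three-site test, then a detector exists.
\end{proposition}

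The proof is in Section~\ref{sec:supp} of the supplement. Propositions~\ref{prop:count}, \ref{prop:amplify} and~\ref{prop:detector} together give our main result.

\begin{theorem}\label{thm:main}
Consider a translation-invariant nearest-neighbour chain whose coupling is injective and primitive. If the chain fails the three-site test, then every observable has maximal growth.
\end{theorem}

\begin{remark}
The hypothesis in \cite{parker} excludes observables that overlap with a conserved quantity. Theorem~\ref{thm:main} needs no such restriction and applies, for example, to the energy density.
\end{remark}

\section{Spin-$S$ Chains}\label{sec:spin}

We now treat the chains of Example~\ref{ex:spin}, including couplings that are not primitive or not injective.

\begin{theorem}\label{thm:spin}
Consider the chain of Example~\ref{ex:spin}.
\begin{enumerate}
\item[(a)] If $S\ge1$ and at least two of $J_x,J_y,J_z$ are nonzero, then every observable has maximal growth, whatever the on-site term $f$.
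\item[(b)] If $S=1/2$, then every observable has maximal growth unless, after a global rotation, one of the following holds:
\[
f=0;\qquad f\in\mathbb{R}S^z\text{ and }J_x=J_y;\qquad f\in\mathbb{R}S^z\text{ and }J_z=0 .
\]
\end{enumerate}
\end{theorem}

The exceptions in (b) are the XYZ chain without field, the XXZ chain in an axial field, and the XY chain in a transverse field. They include the classical and transverse-field Ising chains, and all are exactly solvable. Part (b) thus covers every non-integrable chain in the classification of \cite{ycs}.

\begin{proof}
Let $J=\operatorname{diag}(J_x,J_y,J_z)$. We identify $\mathfrak{s}=\operatorname{span}(S^x,S^y,S^z)$ with $\mathbb{C}^3$, so that $[X,Y]=iX\times Y$, and argue according to the rank of $J$. Rank zero falls among the exceptions in (b).

\emph{Rank three: primitivity.} Here $\V=\mathfrak{s}$. The maps $A(\varphi)$ with $\varphi\in M^*$ are $X\mapsto iJ(X\times z)$ with $z\in\mathbb{C}^3$. We have $J(X\times z)=\det J\,(J^{-1}X)\times(J^{-1}z)$. Up to fixed invertible maps on both sides, the products of two such maps are therefore
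\[
X\mapsto(X\times z)\times z'=\big(zz'^{\top}-\operatorname{tr}(zz'^{\top})I\big)X .
\]
These span $\End(\mathfrak{s})$, because $G\mapsto G-\operatorname{tr}(G)I$ is invertible on $3\times3$ matrices. So the coupling is primitive, and by Theorem~\ref{thm:main} it remains to show that the test fails.

\emph{Rank three: the test.} Put $u=[f\otimes1,\kappa]$, $v=[1\otimes f,\kappa]$ and $R_\kappa=[\kappa_1+\kappa_2,[\kappa_1,\kappa_2]]$. Modulo $\NN$,
\[
R\equiv R_\kappa+[v_1,\kappa_2]+[\kappa_1,2u_2+v_2],\qquad [h_1,y_2]+[h_2,y_1]\equiv[\kappa_1,y_2]+[\kappa_2,y_1],
\]
and only the component of $y$ in $\g\otimes\g$ matters. If the test is passed, then $y'=v+y$ and $y''=2u+v-y$ lie in $\g\otimes\g$ and satisfy
\begin{equation}\label{eq:reduced}
R_\kappa+[y'_1,\kappa_2]+[\kappa_1,y''_2]\in\NN,\qquad y'+y''=2(u+v).
\end{equation}

Suppose first that $S=1/2$. A computation with Pauli matrices shows that, modulo $\NN$, the terms $[\kappa_1,[\kappa_1,\kappa_2]]$ and $[\kappa_2,[\kappa_1,\kappa_2]]$ are opposite multiples of $J_xJ_yJ_z\sum_aS^a\otimes1\otimes S^a$. So $R_\kappa\in\NN$. The other two terms in \eqref{eq:reduced} lie in $\g^{\otimes3}$, and hence their sum is zero.

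Since $J$ is invertible, we may write $y'=(\id\otimes U)\kappa$ and $y''=(V\otimes\id)\kappa$ with $U,V\in\End(\mathfrak{s})$. The equation becomes $UX\times Y+X\times VY=0$ for all $X,Y$. Taking the dot product with $X$ shows that $UX$ is always parallel to $X$. Thus $U$ is a scalar and $V=-U$, which gives $u+v=0$. This says that $\kappa$ is invariant under the rotations generated by $f$, so the chain is one of the first two exceptions.

Suppose next that $S\ge1$. Then $(S^z)^2\notin\mathbb{C}1+\mathfrak{s}$. Choose $\chi\in M^*$ that vanishes on $\mathbb{C}1+\mathfrak{s}$ but not on $(S^z)^2$. The matrix $G_{ab}=J_aJ_b\,\chi(S^aS^b)$ is symmetric and nonzero. Apply $\chi$ to site $0$ in \eqref{eq:reduced}. Only $[\kappa_1,[\kappa_1,\kappa_2]]$ and $[y'_1,\kappa_2]$ survive, and both are traceless on site $2$. With $Y=(\chi\otimes\id)y'$, we obtain
\[
\Theta X:=\sum_{a,b}G_{ab}[S^b,[S^a,X]]=-[Y,X]\qquad(X\in\mathfrak{s}).
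\]
On $\mathfrak{s}$ the form $\tau(X'\,\Theta X)$ is symmetric, whereas $\tau(X'[Y,X])$ is antisymmetric. Hence $\Theta=0$. But $\Theta=\operatorname{tr}(G)I-G\ne0$. So the test fails.

\emph{Rank two.} We may take $J_z=0$. Then $\V=\operatorname{span}(S^x,S^y)$ and $EX=S^z\otimes\rho X$ for $X\in\V$, where $\rho\in\End(\V)$ is invertible. So $\Gamma_pX=(S^z)^{\otimes p}\otimes\rho^pX$. We exhibit a detector with $r=0$, after which Propositions~\ref{prop:count} and~\ref{prop:amplify} apply. We use
\[
[\kappa,S^z\otimes S^z]=\sum_{a=x,y}\frac{J_a}2\Big([S^a,S^z]\otimes\{S^a,S^z\}+\{S^a,S^z\}\otimes[S^a,S^z]\Big).
\]

For $S=1/2$ this commutator is zero. Outside the exceptions, $[f,S^z]$ is not a multiple of $S^z$. Take $m=1$ and $w$ with $w(S^z)=0$ and $w([f,S^z])\ne0$. Then $\Lambda X$ is a fixed nonzero multiple of $S^z\otimes S^z\otimes\rho^3X$.

For $S\ge1$ the matrices $S^x,S^y,S^z,\{S^x,S^z\},\{S^y,S^z\}$ are linearly independent. Let $\varphi$ and $\psi$ be functionals that extract the coefficients of $S^y$ and $\{S^x,S^z\}$ in this family, and let $w$ be $\varphi\otimes\psi$, normalized. Both functionals vanish on $S^z$, so only the term $\kappa_2$ contributes to \eqref{eq:Lambda}. Then $\Lambda X$ is a fixed nonzero multiple of $S^z\otimes S^z\otimes\rho^4X$.

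\emph{Rank one.} Here $S=1/2$. Outside the exceptions, a rotation gives $\kappa=J_zS^z\otimes S^z$ and $f=f_xS^x+f_zS^z$ with $J_zf_xf_z\ne0$. This is the chain studied in \cite{cao}, and we extend that result to all observables. We use finer letters,
\[
a_{2i-1}=[J_zS^z_{i-1}S^z_i,\cdot\,],\qquad a_{2i}=[f_i,\cdot\,].
\]
Let $\HH_{2i}$ be spanned by the operators supported on sites $\le i$, and let $\HH_{2i-1}$ be spanned by those that also commute with $S^z_i$. Then $L=\sum_ja_j$, and \eqref{eq:ladder} holds. The proof of Proposition~\ref{prop:amplify} used only \eqref{eq:ladder} and Lemma~\ref{lem:upper}. The proof of Proposition~\ref{prop:count} used only \eqref{eq:ladder} and (F1)--(F3), which we now check with $\V=\mathbb{C}S^z$.

The product $a_{2i+1}a_{2i}$ sends $S^z_i$ to a nonzero multiple of $S^x_iS^z_{i+1}$. Translate $O$ so that $O\in\HH_0\setminus\HH_{-2}$. If $O\notin\HH_{-1}$, then $a_1O$ is a nonzero element of $\HH_0\otimes\V$. Otherwise $a_1a_0O$ is such an element, and we start the path at the letter $0$, shifting the numbering of the letters by one. Taking $\ell_0$ even gives (F1).

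In the unshifted numbering, a block consists of the six letters $2i-2,\ldots,2i+3$, which span the sites $i-1,\ldots,i+2$. Its window consists of $2i-1,2i,2i+1$, the only letters that touch site $i$. The functional $w$ extracts the coefficient of $S^y$ on that site. If each letter of the window occurs once, then site $i$ passes through $1,S^z,S^y,S^x$ in turn, which gives (F2).

The letters of the block, applied once each, produce a nonzero multiple of $S^x_{i-1}S^x_iS^x_{i+1}S^z_{i+2}$. This operator is annihilated by $a_{2i-1}$ and $a_{2i+1}$, while $a_{2i}$ turns $S^x_i$ into $if_zS^y_i$. Hence $\Lambda\ne0$. The last letter of the block is used once and always leaves $S^z$ on site $i+2$. This gives (F3).
\end{proof}

\section{Discussion}

We have shown that the three-site obstruction to integrability also forces maximal operator growth. Two classes of chains lie outside Theorem~\ref{thm:main}. The first consists of chains that satisfy \eqref{eq:test} although no such $Q$ is exactly conserved; the same gap appears in \cite{hokkyo}. The second consists of degenerate couplings. Some of these have detectors, as in Section~\ref{sec:spin}. Some irreducibility assumption is nevertheless needed, since a pair of decoupled chains, one free and one non-integrable, fails the test and has slowly growing observables.

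We have also not determined the constant in front of $n/\log n$ or the behaviour of individual Lanczos coefficients. The latter depends on how $\nu$ is spread among high frequencies, and not only on its total mass there.

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\def\thesection{S\arabic{section}}
\def\theequation{S\arabic{section}.\arabic{equation}}

\begin{center}
\Large{Supplementary material to `Maximal Operator Growth in Non-integrable Spin Chains'}
\end{center}

\section{Proof of Proposition~\ref{prop:detector}}\label{sec:supp}

We assume that no detector exists and show that the chain passes the test. Steps 1--3 derive an identity of Sutherland's type \cite{sutherland}. They are close to the local characterization of matrix product eigenstates in \cite{gmsv}; we prove the version that we need. The use of injectivity in Step 4 is in the spirit of \cite{hokkyo}.

\begin{proof}
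An element of $(M^*)^{\otimes m}$ has \emph{degree} $m\ge1$, and we write tensor products of functionals by concatenation. The symbols $\varphi,\psi$ denote functionals of degree one. Endomorphisms of $\V$ act on the right, so that $A(uv)=A(u)A(v)$.

Let $r$ be as in the definition of primitivity. Then $A$ is onto in every degree $m\ge r$. Indeed, surjectivity in degree $r$ shows that the products $A(\varphi)G$ with $G\in\End(\V)$ span $\End(\V)$, and we can induct on $m$. For each $m\ge r$, fix $t_m$ of degree $m$ with $A(t_m)=I$, and put $t=t_r$.

For $u$ of degree $m$ and $v$ of degree $m'$, define
\[
D(u)=(u\otimes\id)(a_1+\cdots+a_{m-1})\Gamma_m,\qquad C(u,v)=(uv\otimes\id)\,a_m\Gamma_{m+m'} .
\]
Then $D(\varphi)=0$, and
\begin{equation}\label{eq:leibniz}
D(uv)=D(u)A(v)+A(u)D(v)+C(u,v),\qquad C(u'u,vv')=A(u')C(u,v)A(v').
\end{equation}

\emph{Step 1: the absence of a detector.} Suppose that $A(w)=0$ and $D(\varphi w\psi)\ne0$ for some $\varphi,\psi$. For nonzero $X\in\V$, the vectors $XA(u)$ with $u$ of degree $r$ fill $\V$. So some such $u$ satisfies $XA(u)D(\varphi w\psi)\ne0$. This vector is obtained by applying $u,\varphi,\psi$ to $\Lambda X$, where $\Lambda$ is given by \eqref{eq:Lambda}. Thus $\Lambda$ is injective, and $w$, once normalized, gives a detector. This contradicts our assumption. By \eqref{eq:leibniz}, it follows that
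\begin{equation}\label{eq:nodetect}
A(w)=0\quad\Longrightarrow\quad D(uwv)=0\ \text{ for all }u,v.
\end{equation}

\emph{Step 2: a local identity.} Apply \eqref{eq:nodetect} to $w=t\psi-\psi t$, obtaining $D(\varphi t\psi t)=D(\varphi\psi tt)$. By \eqref{eq:leibniz}, this reads
\begin{equation}\label{eq:tangent}
C(\varphi,\psi)=B(\varphi)A(\psi)+A(\varphi)B'(\psi),
\end{equation}
where $B(\varphi)=C(\varphi,t)$ and $B'(\psi)=D(t\psi t)-D(\psi tt)$.

Define $\Delta$ by $\Delta(\varphi)=B(\varphi)+B'(\varphi)$ and $\Delta(uv)=\Delta(u)A(v)+A(u)\Delta(v)$. Summing \eqref{eq:tangent} along the chain gives
\[
D(\varphi_1\cdots\varphi_m)=\Delta(\varphi_1\cdots\varphi_m)-B'(\varphi_1)A(\varphi_2\cdots\varphi_m)-A(\varphi_1\cdots\varphi_{m-1})B(\varphi_m).
\]
Hence $A(w)=0$ implies $\Delta(w)=D(twt)=0$.

Taking $w=t_m\varphi-\varphi t_m$ shows that $\Delta(t_m)$ commutes with every $A(\varphi)$, so it is a scalar. Taking $w=t_m^{\,r}-t_r^{\,m}$ shows that $\Delta(t_m)=m\lambda I$ for a constant $\lambda$. Now put
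\[
\tilde\Delta(u)=\Delta(u)-\lambda\deg(u)A(u).
\]
This map obeys the same product rule as $\Delta$, vanishes when $A(u)=0$, and is unchanged when some $t_m$ is appended to $u$. Any two functionals can be brought to a common degree by such padding, so $\tilde\Delta(u)$ depends only on $A(u)$.

Thus $\tilde\Delta$ induces a derivation of the matrix algebra $\End(\V)$, and every such derivation is inner. So for some $G\in\End(\V)$,
\[
B(\varphi)+B'(\varphi)=\lambda A(\varphi)+GA(\varphi)-A(\varphi)G .
\]
We substitute this into \eqref{eq:tangent} and rename $B(\varphi)+A(\varphi)G$ as $B(\varphi)$. The result is
\begin{equation}\label{eq:suth}
C(\varphi,\psi)=B(\varphi)A(\psi)-A(\varphi)B(\psi)+\lambda A(\varphi)A(\psi).
\end{equation}

\emph{Step 3: $\lambda=0$.} On a ring of $N\ge\max(r,3)$ sites with Hamiltonian $H_N$, define $Y\in M^{\otimes N}$ by $u(Y)=\operatorname{tr}A(u)$ for all $u$ of degree $N$. Primitivity gives $Y\ne0$. The terms of \eqref{eq:suth} that contain $B$ telescope around the ring, so $[H_N,Y]=N\lambda Y$.

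The space $\V$ has a Hermitian basis, and $iE$ preserves Hermiticity. If $\varphi$ is real on Hermitian matrices, then $iA(\varphi)$ has a real matrix in that basis. Hence $i^NY$ is Hermitian, and
\[
N\lambda\|Y\|^2=\tau(Y^\dagger[H_N,Y])=\pm\tau(Y[H_N,Y])=0 .
\]
So $\lambda=0$. Regarding $B$ as a map $\V\to M\otimes\V$, we can now write \eqref{eq:suth} as
\begin{equation}\label{eq:suth2}
a_1E_2E_1=E_2B_1-B_2E_1\qquad\text{on }\V.
\end{equation}

\emph{Step 4: the test is passed.} Place $X\in\V$ on site $0$. Since $a_2X=0$, expanding $[a_1+a_2,[a_1,a_2]]$ gives
\[
[R,X]=-2a_1a_2a_1X-a_2a_2a_1X+a_2a_1a_1X .
\]
Let $P$ denote the projection onto the component that is traceless in the last tensor factor, and put $B''=Pa_1E_1:\V\to M\otimes\g$. Then $a_2a_1a_1X=E_2B''_1X$ and $Pa_2a_2a_1X=B''_2E_1X$. With $F=B''-2B$, equation \eqref{eq:suth2} yields
\begin{equation}\label{eq:F}
[PR,X]=E_2F_1X-F_2E_1X .
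\end{equation}

We have $F_2E_1X=[(\id\otimes F)\kappa,X]$. Therefore $E_2F_1X=[W,X]$, where $W=PR+(\id\otimes F)\kappa$ does not depend on $X$. By injectivity, $E|_\g$ has a left inverse $E^-:M\otimes M\to\g$. Applying it to sites $1,2$ gives
\[
FX=[y,X\otimes1]\quad\text{for all }X\in\V,\qquad y=(\id\otimes E^-)W .
\]
Because $h_2$ and $y_2$ commute with $X$, the Jacobi identity gives
\[
E_2F_1X=[[h_2,y_1],X],\qquad F_2E_1X=[[y_2,h_1],X].
\]
By \eqref{eq:F}, the operator $P(R-[h_1,y_2]-[h_2,y_1])$ commutes with every $X\in\V$ on site $0$. Only scalars commute with all of $\V$, so this operator lies in $1\otimes M\otimes M$. The component removed by $P$ lies in $M\otimes M\otimes1$. This proves \eqref{eq:test}.
\end{proof}

\end{document}
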